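# Instanton and pillowcase homology of arbitrary knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden, Herald and Kirk conjectured that every knot in a homology sphere has a decomposition along a Conway sphere, and arbitrarily small holonomy perturbations, for which pillowcase homology is defined and isomorphic to reduced singular instanton homology. This was known for two-bridge knots and for some torus, twisted torus and pretzel knots. Measuring a perturbation by the total size of its perturbation functions, we prove it for every knot and every decomposition, with the $\mathbb Z/4$ gradings and without bounding cochains. The perturbation curves depend on the size bound, and for some decompositions they must. We also identify the pillowcase grading with the instanton grading, and show that small perturbations realize many other differentials: the trefoil, for instance, can have pillowcase homology of rank one.

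## 1. Introduction

### 1.1. The conjecture of Hedden, Herald and Kirk

Let $K$ be a knot in an integral homology sphere $X$, and write $(X,K)=(Y,T)\cup(D,U)$, where $(D,U)$ is a trivial 2-tangle. After a holonomy perturbation $\pi$, the traceless character variety $R_\pi(Y,T)$ restricts to a curve $L_1$ in the pillowcase. The trivial tangle with an earring gives a figure-eight curve $L_0$, depending on a parameter $\epsilon>0$. If $L_1$ is restricted and $(L_0,L_1)$ is admissible, counting bigons defines the pillowcase homology $H^\natural(Y,T,\pi)$ over $\mathbb F_2$.

Hedden, Herald and Kirk conjecture that, for some decomposition and arbitrarily small $\pi$, this group is defined and isomorphic to Kronheimer and Mrowka's $I^\natural(X,K)$ as a relatively $\mathbb Z/4$-graded group [HHK2, Introduction and Conj. 6.5]. They verify this for two-bridge knots and several torus knots. Wuebben treats the pretzel knots $P(-2,3,q)$ and, under a chirality hypothesis, a family of twisted torus knots [W]. In each case both sides are computed and compared.

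Our perturbations consist of a framed link $\lambda_1,\dots,\lambda_N$ in $Y\setminus T$ with perturbation functions $t_i\sin$. Thus the meridian of $\lambda_i$ has holonomy $\exp(t_i\operatorname{Im}\rho(\lambda_i))$. The *size* of $\pi$ is
$$|\pi|=\sum_i|t_i|.$$
It controls the sum of the $C^j$ norms of the perturbation functions, and so the distance from $\pi$ to the trivial perturbation on the same link in the sense of [HK, §3]. It also controls the supremum of the term added to the Chern–Simons functional.

**Theorem 1.1.** *Let $(X,K)=(Y,T)\cup(D,U)$ be any such decomposition of any knot, and let $\eta>0$. There is a perturbation $\pi$ with $|\pi|<\eta$ such that, for every sufficiently small earring parameter:*

1. *$L_1$ is a restricted immersed 1-manifold, and $(L_0,L_1)$ is admissible;*
2. *$H^\natural(Y,T,\pi)\cong I^\natural(X,K;\mathbb F_2)$ as relatively $\mathbb Z/4$-graded vector spaces.*

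*The same holds for all nearby values of the parameters $t_i$.*

As in [HHK2, §6.1], different components of $L_1$ are graded relative to each other by giving one generator on each its instanton grading.

### 1.2. Which differentials occur

The points of $L_0\cap L_1$ also generate the instanton complex. If their instanton gradings satisfy $\operatorname{gr}p-\operatorname{gr}p'\equiv1$, let $E(p,p')$ be the drop of the Chern–Simons functional along a path from $p$ to $p'$ of spectral flow one. The functional is normalized in §3. Regularity and general position are defined in §2.3.

**Theorem 1.2.** *Let $\pi$ be a regular perturbation with $L_1$ transverse to $L_0$. Every circle of $L_1$ has Maslov index zero modulo 4. On each component, the relative pillowcase grading is the instanton grading. Every bigon from $p$ to $p'$ has area $E(p,p')$.*

In general position the generators are a point $r_+$, coming from the abelian character of $K$, and a pair $x^\pm$ for each irreducible perturbed character $x$. Call $p\to p'$ an *arrow* if $E(p,p')$ is defined and has a positive limit as $\epsilon\to0$. A *pairing* is a set of arrows, no two sharing a generator, made up of single arrows
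$$x^-\to y^+,\qquad x^-\to r_+,\qquad r_+\to y^+$$
and *twins* $\{x^-\to y^-,\ x^+\to y^+\}$.

**Theorem 1.3.** *Let $\pi_0$ be in general position, let $\mathcal A$ be a pairing of its generators, and let $\eta>0$. There is a perturbation $\pi=\pi_0\cup\pi_1$ with $|\pi_1|<\eta$ such that, for all small $\epsilon$, the curve $L_1$ is restricted and $(L_0,L_1)$ is admissible. The generators for $\pi$ correspond bijectively to those for $\pi_0$, with the same gradings, and the bigons are exactly the arrows of $\mathcal A$. The same holds for all nearby values of the parameters.*

**Corollary 1.4.** *Every decomposition of the right-handed trefoil has perturbations of arbitrarily small size with pillowcase homology of rank 3, and others with rank 1.*

### 1.3. Outline of the arguments

We express $L_1$ as the reduction of a Lagrangian in the character variety of a Heegaard surface of high genus. There is room there to push the Lagrangian across isotropic Whitney discs. Each push changes $L_1$ by a band sum along a prescribed path, subject to one condition on area and one on Maslov index. A Fourier estimate realizes the push by a perturbation of arbitrarily small size.

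For an arrow $p\to p'$, the two conditions hold when the path bounds a bigon of area $E(p,p')$. We create these bigons and route the remaining strands so that they bound no others. Further bands make all circles unobstructed. Finally, the S-complex of Daemi and Scaduto supplies a pairing with the homology of $I^\natural$. Neither homology is ever computed.

### 1.4. Scope of claims

The perturbation link in Theorem 1.1 depends on $\eta$, and $R_\pi(Y,T)$ need not be close to $R(Y,T)$. One can also read the conjecture as asking for a link fixed in advance, with parameters tending to zero. **We do not prove that stronger form.** It cannot hold for every decomposition (Proposition 7.1), and whether it always holds for some decomposition remains open. Our isomorphism is not canonical.

### 1.5. Organization

Section 2 collects background, and Section 3 proves Theorem 1.2. Section 4 contains the Fourier estimate, and Section 5 constructs the bands. Section 6 proves Theorems 1.3 and 1.1. Section 7 discusses related work and open problems.

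### Credits

Herald and Kirk identified holonomy perturbations along simple curves with Goldman's flows [HK]. Approximating Hamiltonian isotopies by perturbations is due to Zentner for the torus [Z], and to Daemi and Scaduto for punctured surfaces [DS2]. What we add is control of the size. The band move is modelled on surgery along isotropic discs [En, DR]. The comparison of spectral flow with a Maslov index goes back to [Ta, DoS], and cancellation in order of energy to [Ba].

## 2. Background

### 2.1. The pillowcase and its Floer complex

We follow [HHK2]; see also [W, §2]. The pillowcase $P$ is the quotient of $\mathbb R^2$ by $2\pi\mathbb Z^2$ and $-1$. The point $(\gamma,\theta)$ is the class of the representation $\rho_{\gamma,\theta}$ sending the four meridians of the Conway sphere to
$$\mathbf i,\qquad e^{\gamma\mathbf k}\mathbf i,\qquad e^{\theta\mathbf k}\mathbf i,\qquad e^{(\theta-\gamma)\mathbf k}\mathbf i .$$
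The lattice $(\pi\mathbb Z)^2$ projects to four corners, whose complement is $P^*$. The form $d\gamma\wedge d\theta$ has total area $\Omega=2\pi^2$.

We use coordinates $(\gamma,\varphi)$, where $\varphi=\theta-\gamma$. The lines $\varphi=0$ and $\varphi=\pi$ project to disjoint arcs $\Delta$ and $\Delta'$, each joining two corners. The strip $0<\varphi<\pi$ is the universal cover of their complement. One lift $S$ of $L_0$ is a graph over the $\gamma$-axis with $|\varphi|\le2\epsilon$. It passes above the points $(2j\pi,0)$ and below the points $((2j+1)\pi,0)$. If $L_1$ crosses $\Delta$ transversely at $x=(\gamma_x,0)$, with $0<\gamma_x<\pi$, then the generators $x^\pm$ lift to points of $S$ near $(\pm\gamma_x,0)$. The generator $r_+$ lifts near the origin.

A component of $L_1$ is *unobstructed* if its lifts to the universal cover of $P^*$ are properly embedded lines. We regard $P$ as a smooth sphere, and the *Maslov index* of a circle is that of a spanning disc, defined modulo 4. This is the quantity $\mu+z$ of [HHK2], because their line field has index $\frac12$ at each corner. For the same reason, their relative grading is the Maslov index of a Whitney disc in this sphere.

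The curve $L_1$ is *restricted* if it consists of one unobstructed, properly immersed arc and unobstructed circles of Maslov index zero modulo 4. A transverse pair $(L_0,L_1)$ is *admissible* if no essential loop on one is freely homotopic in $P^*$ to a loop on the other. The differential counts immersed bigons in $P^*$ with convex corners. The counterclockwise boundary of a bigon from $p$ to $p'$ runs from $p$ to $p'$ along $L_0$.

### 2.2. A Heegaard model

Split $(Y,T)=(V,T_V)\cup_\Sigma(W,T_W)$ along a surface of genus $g\ge10$ meeting $T$ in $2n$ points. Here $V$ is a handlebody with $n$ trivial arcs. The piece $W$ is the boundary sum of a collar of the Conway sphere and a handlebody with $n-2$ trivial arcs. Put $F=\pi_1(\Sigma\setminus T)$ and $k=3g+2n-4$.

Let $\overline M$ be the traceless character variety of $F$, and $M$ its irreducible part, a symplectic manifold of dimension $2k+2$. It is simply connected. Indeed, it is a moduli space of stable parabolic bundles [MS]. Its complement in the smooth projective moduli space for nearby generic weights has complex codimension at least two [BH], and that space is rational [BY].

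The representations extending over $V$ form $\widetilde L=SU(2)^g\times(S^2)^n$. Their irreducible characters form a simply connected Lagrangian $L\subset M$. The characters that extend over $W$ and restrict to $P^*$ form a coisotropic submanifold $C$, and restriction is a fibre bundle
$$q:C\to P^*,\qquad\text{with fibre }SU(2)^g\times(S^2)^{n-2}.$$
We normalize the symplectic form by $\omega|_C=q^*(d\gamma\wedge d\theta)$. The closure $\overline C$ in $M$ adds a set of dimension $k-2$ over the corners.

Let $B\subset M$ be the set of binary dihedral characters. It is a finite union of closed analytic submanifolds, of dimension at most $\operatorname{rank}F\le k-7$.

### 2.3. Perturbations

For $w\in F$ put $\tau_w=\operatorname{Re}\rho(w)$ and $\vartheta_w=\arccos\tau_w$, and write $|w|$ for word length. Finitely many $\tau_w$ generate the trace ring, separate the points of $\overline M$, and embed $M$. They can be taken to come from simple closed curves [GX].

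**Lemma 2.1.** *Each $w\in F$ is represented by a framed knot in $(\Sigma\setminus T)\times I$ with the following property. For small $t$, the perturbed representations of this layer form the graph of a conjugation equivariant analytic diffeomorphism*
$$\Phi^w_t=\mathrm{id}+tX_w+O(t^2)$$
*of $\operatorname{Hom}(F,SU(2))$, preserving the traces at the punctures. The $C^j$ norm of $X_w$ is $O(|w|^{j+1})$. On $M$, the field $X_w$ induces the Hamiltonian field of $c_0\tau_w$, for a constant $c_0\ne0$ independent of $w$.*

*Proof.* Draw $w$ along a fixed spine, with the blackboard framing. The group of the knot complement is generated by $F$ and the meridians $m_i$ of the successive arcs of the diagram. The relations are $m_{i+1}=g_i^{-1}m_ig_i$, where each $g_i$ is a generator or its inverse. The longitude based on the $i$th arc is the cyclic product $\lambda_i=g_ig_{i+1}\cdots g_{i-1}$.

For small $t$ and any representation of $F$, the system $m_i=\exp(t\operatorname{Im}\lambda_i)$ has exactly one solution, by the implicit function theorem. This solution satisfies the relations, since $\lambda_{i+1}=g_i^{-1}\lambda_ig_i$.

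To first order, moving a generating loop through the layer inserts $\pm t\operatorname{Im}\rho(w)$ at each of its $O(|w|)$ crossings with $w$. This gives the bound, and it is Goldman's formula for the Hamiltonian field [Go]. ∎

For a simple closed curve, $\Phi^w_t$ exists for all $t$ and induces the Hamiltonian flow [HK, Thm. E], [CHK]. Stacking layers composes these maps. Every perturbation arises in this way for some $\Sigma$, because a framed link can be placed on a Heegaard surface with the surface framing.

Let $\Phi$ be such a composite, or any equivariant diffeomorphism of $\operatorname{Hom}(F,SU(2))$ inducing a symplectomorphism of $M$. We keep the letter $L$ for the image of $L$ and put $\Lambda=L\cap C$, so that $L_1=q|_\Lambda$ over $P^*$. Call $\Phi$, or the perturbation, *regular* if:

- the equations for a point of $\Phi(\widetilde L)$ to extend over $W$ are transverse;
- their solutions modulo conjugation consist of $\Lambda$ and two abelian points;
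- $L_1$ is properly immersed at these two ends.

Then $L$ is transverse to $C$, and $L_1$ is an immersion.

Regularity survives $C^\infty$-small changes of $\Phi$, and these change $L_1$ by a $C^1$-small amount. Away from the ends this is transversality. At an end the solutions form a smooth 4-manifold, with slice $\mathbb R^2$ rotated by the stabilizer. The functions $\cos\gamma$, $\cos\theta$ and $\cos\varphi$ are smooth in the squared radius of the slice, and they determine the lift of $L_1$ as a smooth odd function of the radius about the lattice point. Compare [HHK2, §8].

A regular perturbation is in *general position* if $L_1$ is transverse to $\Delta\cup\Delta'$, including at its ends, its crossings with $\Delta$ are distinct, and $\Lambda\cap B$ is discrete. The next lemma refines [HK, Cor. D] slightly.

**Lemma 2.2.** *There is a link for which almost every sufficiently small parameter vector gives a perturbation in general position. One end of $L_1$ lies on $\Delta$ and the other on $\Delta'$.*

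*Proof.* At the two abelian representations of $Y\setminus T$, the adjoint system is $\mathbb R\oplus\mathbb R_-^2$, where meridians act on $\mathbb R_-$ by $-1$. The first summand has no traceless deformations. Each other summand has at most $\dim H^1(Y\setminus T;\mathbb F_2)=2$ independent cocycles. So the Zariski tangent space has the expected dimension 4.

By duality, $H^1(Y\setminus T;\mathbb R_-)\cong\mathbb R$ injects into the cohomology of the punctured Conway sphere. Hence $L_1$ is immersed at its ends, and its slope there is not 1 because $\det K\neq0$. Only one end lies on $\Delta$, because $K$ has only one abelian traceless character. These properties persist under small perturbations.

Now choose words whose traces span the polynomials of degree at most three in generators of the trace ring. The differentials of their linear combinations can be prescribed independently at any two points of $M$. Away from the ends, Sard's theorem gives the transversality conditions and makes $L$ miss $\overline C\setminus C$ and $B\cap C$. Thus no component of the analytic curve $\Lambda$ lies in $B$, and $\Lambda\cap B$ is discrete. ∎

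### 2.4. The instanton side

We use three facts.

**(I1)** The critical points of the perturbed functional defining $I^\natural$ are the points of $L_0\cap L_1$ [HHK1]. Equivalently, they are the intersection points of $L$ with the immersed Lagrangian $L'=q^{-1}(L_0)$. The Mayer–Vietoris sequence identifies the Zariski tangent spaces, also in families.

**(I2)** For some $\Omega'>0$, the pair (energy, spectral flow) of every loop of connections lies in $\mathbb Z\cdot(\Omega',4)$ [KM1, KM2]. Energy means the drop of the functional.

**(I3)** Let $\pi_0$ be small as in Lemma 2.2. The S-complex of Daemi and Scaduto has generators $r_+,x^\pm$ and a differential of the form
$$\tilde dx^-=(dx)^-+(vx)^++\delta_1(x)r_+,\qquad \tilde dx^+=(dx)^+,\qquad \tilde dr_+=(\delta_2)^+. \tag{2.1}$$
Its homology is $I^\natural(X,K)$, with its relative grading [DS1, §3 and Thm. 8.9]. The entries count nonconstant trajectories on $(X,K)$, made regular by a further perturbation vanishing near the critical points.

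Adding the earring turns each $x$ into a critical circle, which the earring perturbation breaks into a minimum $x^-$ and a maximum $x^+$. Theorem 1.2 shows that these labels agree with those of §2.1, for which $\operatorname{gr}(x^+,x^-)=1$. By excision for the index [DS1, §8], [PS], a trajectory counted in the entry from $p$ to $p'$ gives a path of spectral flow one from $p$ to $p'$. Its energy tends to that of the trajectory as $\epsilon\to0$. Hence *every nonzero entry of $\tilde d$ is an arrow*.

## 3. Gradings and areas

### 3.1. From connections to the Heegaard surface

**Proposition 3.1.** *The Chern–Simons functional can be rescaled so that, for every Whitney disc $u$ for $(L',L)$ from $p$ to $p'$, some path of connections from $p$ to $p'$ has energy $\omega(u)$ and spectral flow equal to the Maslov index of $u$.*

*Proof.* Write $u$ as a family of paths from $l(\nu)\in L$ to $l'(\nu)\in L'$, for $\nu\in[0,1]$, constant at $\nu=0,1$. Choose simple closed curves whose Hamiltonian fields span $TM$. On a compact set, the composite of their flows carries a point to any nearby point. The parameters can be chosen to depend smoothly on the two points and to vanish when the points coincide.

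Subdividing the paths gives a stack of layers and parameters $t(\nu)\in\mathbb R^N$ with
$$t(0)=t(1)=0,\qquad \Phi_{t(\nu)}(l(\nu))=l'(\nu).$$
The flow lines sweep out a disc homotopic to $u$. Add one more spanning set of layers, with parameters zero. Then
$$\mathcal Z=\{(t,z):z\in\Phi_t(L)\cap L'\}$$
is cut out transversely along the path $(t(\nu),l'(\nu))$. By (I1), this is also a path of critical points from $p$ to $p'$. The traces $\tau_i$ of the perturbation curves define an immersion $\mathcal Z\to T^*\mathbb R^N$.

Locally this immersion has two nondegenerate generating functions, up to constant factors. One is the finite-dimensional reduction of the perturbed Chern–Simons functional, whose derivative in $t_i$ is a constant multiple of $\tau_i$. The other is the function whose differential has graph $\Phi_t(L)$, in a Darboux chart where $L'$ is the zero section. Normalized by the Hamilton–Jacobi equation, its derivative in $t_i$ is again a constant multiple of $\tau_i$.

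So the energy and the area swept out are both constant multiples of $\int\sum\tau_i\,dt_i$. Rescale to make them equal. The signatures of the fibre Hessians of two generating functions of the same Lagrangian differ by a locally constant function [Hö, Thm. 3.2.1]. Hence the total changes of Morse index along the path agree. The first is the spectral flow, and the second is the Maslov index of the swept disc [V]. ∎

We use the orientation convention in which the rescaling factor is positive. For a given orientation of $X$, this is arranged by reflecting the identification of $(D,U)$ if necessary.

### 3.2. From the Heegaard surface to the pillowcase

**Lemma 3.2.** *Suppose $L$ is transverse to $C$ at $z$, and let $(s,s^*)$ be Darboux coordinates near $q(z)$ with $L_1=\{s=0\}$. There are Darboux coordinates $(\xi,\xi^*,s,s^*)$ near $z$ in which $C=\{\xi^*=0\}$, $q=(s,s^*)$ and $L=\{\xi=0,\ s=0\}$.*

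*Proof.* The coisotropic neighborhood theorem gives the first two conditions. By transversality, $L$ is then a graph over $(\xi^*,s^*)$, with a generating function that vanishes on $C$. The Hamiltonian flow of this function preserves $C$ and $q$, and straightens $L$. ∎

**Lemma 3.3.** *Let $u$ be a disc in the sphere $P$ with boundary in $P^*$. Any lift of its boundary to $C$ spans a disc $\tilde u$ in $M$ of the same area, with the following property. For each loop $\ell$ of tangent lines along $\partial u$, the Maslov index of $\ell$ over $u$ equals that of $dq^{-1}(\ell)$ over $\tilde u$.*

*Proof.* Near a corner, which we take as origin, fix an irreducible representation of the handlebody summand of $W$. On the Conway sphere take
$$e^{\psi\mathbf i/2}\,\rho_{r\cos\psi,\,r\sin\psi}\,e^{-\psi\mathbf i/2},\qquad 0\le\psi\le\pi .$$
The values at $\psi=0$ and $\psi=\pi$ agree, so this is a continuous local section of $\overline C\to P$.

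Make $u$ transverse to the corners and use these sections near them. The lift extends over the rest of the disc because the fibres of $q$ are simply connected, and it has the same area. Over $C$ we have $TM\cong q^*TP\oplus(\ker dq\otimes\mathbb C)$. It therefore suffices to show that a small counterclockwise circle about a corner, with its tangent lines, has index 2 in $M$.

At the centre of the section, let $E_{\mathbf k}$ be the plane of variations of $(\gamma,\theta)$. Let $E_{\mathbf j}$ be its image under conjugation of the Conway sphere factor by $e^{\pi\mathbf i/4}$. These are symplectically orthogonal copies of $(\mathbb R^2,d\gamma\wedge d\theta)$.

As $r\to0$, the tangent space of the fibre tends to the sum of a fixed isotropic space and the direction of conjugation by $e^{t\mathbf i}$. Before we conjugate by $e^{\psi\mathbf i/2}$, that direction is $(\cos\psi,\sin\psi)\in E_{\mathbf j}$, and the tangent of the circle is $(-\sin\psi,\cos\psi)\in E_{\mathbf k}$. Each of these lines turns through $\pi$. The conjugation acts on $E_{\mathbf k}\oplus E_{\mathbf j}$ by a real rotation matrix, of determinant one. So the index is 2. ∎

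The sphere $P$ itself therefore lifts to a sphere of area $\Omega$ and Maslov index 4. By Proposition 3.1 with $p=p'$, and by (I2), we have $\Omega'=\Omega$, and the spheres in $M$ realize exactly the pairs in $\mathbb Z\cdot(\Omega,4)$. Put
$$\Gamma=(\mathbb R\times\mathbb Z)/\mathbb Z\cdot(\Omega,4).$$

### 3.3. The defect of a path

Let $z,z'\in\Lambda$. Consider immersed paths $c$ and $\beta$ in $P^*$ from $q(z)$ to $q(z')$, where $c$ is transverse to $L_1$ at its ends and $\beta$ is tangent to it there. Each of the following elements of $\Gamma$ records the area and Maslov index of a disc.

- $[c]$ comes from a Whitney disc in $M$ for $(q^{-1}(c),L)$ from $z$ to $z'$.
- The *defect* $\operatorname{def}(\beta)$ comes from such a disc for $(q^{-1}(\beta),L)$. At the ends the two tangent spaces share a line, and we join them by the usual positive path in the reduction by that line.
- $[c,\beta]_P$ comes from a Whitney disc for $(c,\beta)$ in the sphere $P$. For a closed immersed curve $e$, the class $[e]_P$ comes from a spanning disc.

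They are well defined because $M$, $L$ and the fibres of $q$ are simply connected.

**Lemma 3.4.**

1. *The defect is additive under concatenation and vanishes on paths in $\Lambda$.*
2. *$[c]=\operatorname{def}(\beta)+[c,\beta]_P$.*
3. *$\Lambda$ has an orientation such that $\operatorname{def}(\beta)$ has even index exactly when $\beta$ agrees with it at both ends or at neither.*
4. *Moving $L$ by the flow of a Hamiltonian that vanishes near $z$ and $z'$ changes neither $[c]$ nor $\operatorname{def}(\beta)$.*

*Proof.* (1) Additivity follows by gluing discs. For a path in $\Lambda$, use the same path in $L$ and in $C$. The disc then has zero area, and the two Lagrangians meet in a line throughout.

(2) Glue on a lift of the disc in $P$, given by Lemma 3.3. By Lemma 3.2, the contributions at the ends are those in $P$.

(3) Orient $L$ and $C$, and hence $\Lambda$. The index of $[c]$ is even exactly when $\Lambda$ crosses $c$ with the same sign at both ends. The same holds for $[c,\beta]_P$ and $\beta$. Now use (2).

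(4) The area changes by the difference of the values of the Hamiltonian at $z$ and $z'$. The index is constant by continuity. ∎

*Proof of Theorem 1.2.* For a path $\beta$ in $\Lambda$, Lemma 3.4 gives $[c]=[c,\beta]_P$. Comparing two paths that differ by a circuit of a circle $e$ of $\Lambda$ gives $[e]_P=0$. For the other statements, take $c$ in $L_0$ and apply Proposition 3.1. ∎

## 4. Hamiltonians of small size

For a function $H$ on $\overline M$, let $\|H\|$ be the infimum of $\sum|t_i|$ over all expansions
$$H=\sum_it_i\tau_{w_i},\qquad \sum_i|t_i|\,|w_i|^j<\infty\ \text{ for every }j.$$

**Lemma 4.1.** *Let $H\in C_c^\infty(M)$ with $\|H\|<\eta$. Its time-one map lifts to an equivariant diffeomorphism of $\operatorname{Hom}(F,SU(2))$ that is a $C^\infty$ limit of maps given by perturbations of size less than $\eta/|c_0|$. Near the abelian representations, the lift preserves each traceless conjugacy class.*

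*Proof.* By Lemma 2.1, the series $c_0^{-1}\sum t_iX_{w_i}$ converges in $C^\infty$ on a compact manifold. Take its time-one map. By truncation and the Lie–Trotter formula, it is a $C^\infty$ limit of maps
$$\Big(\prod_{i\le m}\Phi^{w_i}_{t_i/(c_0N)}\Big)^N,$$
which have size at most $\sum|t_i|/|c_0|$. The last assertion holds at irreducible points because $H$ vanishes there, and at abelian points by continuity. ∎

**Lemma 4.2.**

1. *$\|HH'\|\le\|H\|\,\|H'\|$.*
2. *$\|H\|<\infty$ for every $H\in C_c^\infty(M)$.*
3. *For $G\in C_c^\infty((0,\pi)^m)$, we have $\|G(\vartheta_{w_1},\dots,\vartheta_{w_m})\|\le C_m\|\widehat G\|_{L^1}$.*

*Proof.* (1) follows from $\tau_v\tau_w=\frac12(\tau_{vw}+\tau_{vw^{-1}})$.

The same identity writes $\prod\cos(n_i\vartheta_{w_i})=\prod\tau_{w_i^{n_i}}$ as a convex combination of functions $\tau_w$ with $|w|=O(|n|)$. So a smooth periodic function of the $\vartheta_{w_i}$, even in each, has norm at most the sum of the absolute values of its Fourier coefficients. This gives (2), since $H$ is a smooth function of finitely many $\cos\vartheta_w$.

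For (3), extend $G$ evenly and periodically. We have $\sum_{n\in\mathbb Z^m}|\widehat G(n)|\le C\|\widehat G\|_{L^1}$, because $\widehat G$ is its own convolution with the Fourier transform of a fixed cutoff. ∎

**Lemma 4.3.** *At a point $\rho$ of $M\setminus B$, the constants and the functions $\vartheta_w$ with $\rho(w)\ne\pm1$ span all 2-jets.*

*Proof.* Their differentials span the cotangent space, since the $d\tau_w$ do and $d\tau_w=0$ when $\rho(w)=\pm1$. It remains to obtain each product $d\vartheta_v\,d\vartheta_w$. As $\rho$ is not binary dihedral, we may replace $w$ by a conjugate so that $\rho(v)$ and $\rho(w)$ do not commute.

Let $\zeta$ be the cosine of the angle between their axes. Then $\vartheta_{v^iw^j}=J(i\vartheta_v,j\vartheta_w,\zeta)$, where
$$J(\alpha,\alpha',\zeta)=\arccos(\cos\alpha\cos\alpha'-\zeta\sin\alpha\sin\alpha').$$
Let $N\to\infty$ through integers for which $N\vartheta_v(\rho)$ and $N\vartheta_w(\rho)$ tend to zero modulo $2\pi$. For $(i,j)=(1+N,1\pm N)$, the 2-jets divided by $N^2$ converge to
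$$J_{\alpha\alpha}\,d\vartheta_v^2\pm2J_{\alpha\alpha'}\,d\vartheta_v\,d\vartheta_w+J_{\alpha'\alpha'}\,d\vartheta_w^2 .$$
The span is closed, so it contains the difference of these limits. Finally, $J_{\alpha\alpha'}=-(1-\zeta^2)\sin\alpha\sin\alpha'/\sin^3J\ne0$. ∎

**Proposition 4.4.** *Let $x_1,\dots,x_{2k+2}$ be coordinates on an open subset of $M\setminus B$, and let $G$ be smooth with compact support. Suppose that the functions*
$$H_r=r^3\,G\Big(\frac{x_1}{r^3},\frac{x_2}r,\dots,\frac{x_{2k}}r,x_{2k+1},x_{2k+2}\Big)$$
*are supported in a fixed compact subset of the chart for small $r$. Then $\|H_r\|=O(r)$.*

*Proof.* By Lemma 4.2(1), (2) and a fixed partition of unity, it suffices to find a function of norm $O(r)$ that agrees with $H_r$ on a small closed ball $Q$. By Lemma 4.3 we may assume that some map $\Theta=(\vartheta_{w_1},\dots,\vartheta_{w_m})$ embeds a neighborhood of $Q$ in $(0,\pi)^m$. We may also assume that its components and the constants span the 2-jets at every point there.

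A partition of unity at scale $r$ in the last two coordinates cuts $H_r$ into $O(r^{-2})$ pieces. Each is supported within $O(r)$ of a point $x^0$ with $x^0_1=\dots=x^0_{2k}=0$. For a piece meeting $Q$, choose affine functions $\ell_i$ on $\mathbb R^m$ with
$$\ell_i\circ\Theta=x_i-x_i^0+O(|x-x^0|^3),\qquad i\le2k+2.$$
Complete them to affine coordinates centred at $\Theta(x^0)$. All these choices can be made with bounds independent of $x^0$.

Put $X_1=\ell_1/r^3$ and $X_i=\ell_i/r$ for $i>1$. The errors are cubic, so $x_1/r^3$ and the $(x_i-x_i^0)/r$ are functions of $X_1,\dots,X_{2k+2}$ whose derivatives of every order are bounded on bounded sets, uniformly in $r$. Insert a fixed cutoff in the remaining $X_i$. On $Q$ the piece then equals $r^3G_0\circ\Theta$, where $G_0$ has uniformly bounded support and derivatives in the coordinates $X$.

The quantity $\|\widehat{G_0}\|_{L^1}$ is invariant under affine changes of coordinates, so it is uniformly bounded. By Lemma 4.2(3), each piece contributes $O(r^3)$. The sum is $O(r)$. ∎

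## 5. Bands

Let $c$ be an immersed path with ends on $L_1$ and transverse to it there. A *band along $c$* deletes a short segment of $L_1$ at each end of $c$ and inserts two arcs. Each arc is embedded in a thin rectangle immersed along $c$. It joins the half-strand on one side of $c$ at the start to the half-strand on the *other* side at the end, so the two arcs cross once.

**Proposition 5.1.** *Suppose $L$ is regular. Let $z\ne z'$ lie in $\Lambda\setminus B$, and let $c$ be a path from $q(z)$ to $q(z')$ with $[c]=0$. For every $\eta>0$ there is $H\in C_c^\infty(M\setminus B)$, with $\|H\|<\eta$, whose time-one map keeps $L$ regular and changes $L_1$ by an arbitrarily thin band along $c$. The support of $H$ meets $\Lambda$ only near $z$ and $z'$.*

*Proof. Step 1: the model.* In $T^*\mathbb R^k\times T^*\mathbb R$ use coordinates $(\xi,\xi^*,s,s^*)$, with $\xi=(\xi_1,\xi')$, and put $f(s)=s(1-s)$. Let $C_m=\{\xi^*=0\}$, and let $L_m$ be the graph of the differential of
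$$f(s)\,\xi_1+\tfrac12|\xi'|^2.$$
Their intersection projects to the two lines $s=0$ and $s=1$. The isotropic bigon
$$A=\{\xi=0,\ \xi'^*=0,\ s^*=0,\ 0\le\xi_1^*\le f(s)\}$$
is a Whitney disc for $L_m$ and the zero section. Its index is zero, because the two critical points of the displayed function have the same Morse index.

*Step 2: embedding the model.* Choose an area-preserving immersion of a rectangle that takes $\{s^*=0\}$ to $c$ and the lines $s=0,1$ to $L_1$. We construct a symplectic embedding of a neighborhood of $A$ into $M\setminus B$. It will pull $L$ and $\overline C$ back to $L_m$ and $C_m$, and cover this immersion on $C_m$.

Near the two corners of $A$, use Lemma 3.2. Continue the two edges to an embedded path in $L\setminus B$ and an embedded lift of $c$ in $C\setminus B$, meeting $\Lambda$ only at their ends. The Lagrangian and coisotropic neighborhood theorems extend the embedding along the edges, provided the orientations of $TL$ and $\ker dq$ at the two corners match. Reflecting $(\xi_2,\xi_2^*)$ at one corner, if necessary, matches the first. The second then matches because the index of $[c]$ is even.

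Since $[c]=0$, the two edges span a disc of area zero and index zero. We take it to agree with the embedding near $\partial A$. Gromov's h-principle for subcritical isotropic embeddings [Gr], [EM, §§12.4, 14.1] deforms it to an isotropic embedding, relative to a neighborhood of the boundary. The cohomological condition for this is the vanishing of the area. There is no formal obstruction, because the space of unitary 2-frames in $\mathbb C^{k+1}$ is simply connected.

By general position, the interior of the disc misses $L$, $\overline C$ and $B$, all of codimension greater than two. The two discs have the same index, so the framing of the symplectic normal bundle along $\partial A$ extends over the disc. The isotropic neighborhood theorem now completes the embedding.

*Step 3: the isotopy.* Fix a small $a>0$, and choose smooth functions as follows.

- $\chi$ is odd with compact support. It satisfies $\chi'(0)=1$, $\chi''<0$ on $(0,1]$, $\chi'(1)=0$, and $-a\le\chi'\le0$ on $[1,\infty)$.
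- $h=f+a$ where $f\ge-a/2$. Elsewhere $0\le h\le a$, and $h=0$ where $f\le-a$.
- $b$ is a radial cutoff, equal to 1 on the unit ball and supported in the ball of radius 2.

Put
$$H_0=r^3h(s)\,\chi(\xi_1/r^3)\,b(\xi'/r).$$
Up to a choice of sign, its flow subtracts $tH_0$ from the generating function of $L_m$. For $0\le t\le1$, the points of $L_m$ that move stay within $O(a+r)$ of $A$. For small $r$ they satisfy $|\xi'^*|<4r$ and $|s^*|<r$. Hence
$$H=H_0\cdot b(\xi'^*/4r)\,b(s^*/r)\,\kappa(s,\xi_1^*)$$
has the same effect on $L_m$, where $\kappa$ is a fixed cutoff equal to 1 near $A$. For small $a$ and $r$ it is supported in the model neighborhood. Proposition 4.4 gives $\|H\|=O(r)$.

*Step 4: the new curve.* Put $\nu=\xi_1/r^3$. The $\xi'$-derivative of $H_0$ is $O(r|\xi'|)$, so on the moved Lagrangian the equation $\xi'^*=0$ forces $\xi'=0$, transversely. The equation $\xi_1^*=0$ becomes $f=h\chi'(\nu)$. It has no solution with $f<-a/2$, so it reads
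$$f(s)=\frac{a\,\chi'(\nu)}{1-\chi'(\nu)}.$$
The right side is even. It falls from $+\infty$ to $0$ on $(0,1]$ with negative derivative, and then stays in $[-a^2,0]$. Thus the solutions are cut out transversely and form two arcs, one for each sign of $\nu$.

On these arcs,
$$s^*=r^3f'(s)\,(\nu-\chi(\nu)).$$
Since $\nu-\chi(\nu)$ is strictly increasing, each arc embeds in the rectangle. On each, $s^*$ changes sign at $s=\frac12$. This is the required band. By Lemma 4.1, regularity at the abelian points is unaffected. ∎

We use bands in two ways.

**Rerouting.** Suppose $\beta$ is tangent to $L_1$ at its ends $z,z'\notin B$, and $\operatorname{def}(\beta)=0$. Let $c$ be the graph over $\beta$ of a small function with integral zero, which vanishes with positive derivative at both ends. Then $[c,\beta]_P=0$, so $[c]=0$. One side of the resulting band follows $\beta$, and joins the half-strand arriving at $z$ to the half-strand leaving $z'$.

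**Inserting a loop.** Suppose a closed curve $e$ with $[e]_P=0$ crosses $L_1$ transversely at $z\notin B$. Open it to a path $c$ from $z$ to a nearby point of the same strand, and adjust its area slightly so that $[c]=0$. The band inserts a copy of $e$, with either chosen orientation, into that component. It also creates a new circle parallel to $e$, which is unobstructed if $e$ is.

## 6. Pillowcase homology

### 6.1. Removing obstructed circles

**Lemma 6.1.** *Let $O\subset P\setminus\Delta$ be an open disc of area greater than $\Omega/2$ containing $\Delta'$. Let $\beta$ be a circle of $\Lambda$ with image in $O$ and with $\beta\cap B$ finite. Finitely many bands in $O$ replace $\beta$ by unobstructed circles.*

*Proof.* Let $p_1,p_2$ be the corners in $O$. Identify $O\setminus\{p_1\}$ with a cylinder $(\mathbb R/2\pi\mathbb Z)\times(0,h_0)$, preserving area, with $p_1$ at height zero. A circle whose lifts to the universal cover of this cylinder are properly embedded lines is unobstructed in $P^*$. This holds because $\pi_1(O\cap P^*)$ injects into $\pi_1(P^*)$.

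A figure-eight about $p_1$ and $p_2$ with lobes of equal area has $[e]_P=0$, and it is unobstructed. Its rotation number in the cylinder is $\pm1$. By inserting such loops we may assume that $\beta$ has rotation number zero. Its tangent angle is then a periodic real function $\alpha(t)$.

For each $t$, choose a $4\pi$-periodic graph through $\beta(t)$, depending continuously on $t$ and horizontal in a disc of fixed small radius about $\beta(t)$. Twist this disc and its $4\pi$-translates, by a diffeomorphism that rotates a neighborhood of the centre through $\alpha(t)+\pi/2$. The resulting closed curve $e_t$ has embedded lifts and crosses $\beta$ transversely at $\beta(t)$. Since $4\pi h_0>\Omega$, we can adjust it away from the disc to enclose area $\Omega$. It winds twice about $p_1$, so its index is 4 and $[e_t]_P=0$.

Insert the loops $e_{t_i}$ at closely spaced parameters $t_i$, moving each slightly off $p_2$. The new parallel circles are unobstructed. A lift of the remaining component alternates between one period of $e_{t_i}$ and a translate of $\beta[t_i,t_{i+1}]$.

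Outside small discs about these short pieces, the lift is a graph. Within each disc it consists of two arcs, $C^1$-close to the two halves of the embedded lift of $e_{t_i}$, joined by a short transverse segment. So it is a properly embedded line. ∎

### 6.2. Proof of Theorem 1.3

*Step 1: loose ends.* Choose $\varphi_0>0$ so small that, in the collar $|\varphi|\le\varphi_0$, the curve $L_1$ consists of disjoint arcs transverse to the lines of constant $\varphi$. There is one arc through each $x$, and one ending at the corner. Require also that $4\pi\varphi_0<E(p,p')$ for every arrow of $\mathcal A$ and all small $\epsilon$. Fix such an $\epsilon<\varphi_0/4$.

We keep these arcs, together with a short arc at the other end of $L_1$, and we choose their endpoints off $B$. Following a kept arc upward from a generator $p\in S$ leads to a loose end $e(p)$. These are all the loose ends except one, $e_\infty$, on the last arc. In the orientation of Lemma 3.4(3), half of the loose ends are outgoing and half are incoming.

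*Step 2: arcs for the arrows.* Every single arrow $p\to p'$ has $\gamma(p)<\gamma(p')$, and so does exactly one arrow of each twin. For each of these arrows, join $e(p)$ to $e(p')$ by an arc embedded in the strip $\varphi_0<\varphi<\pi$. The strip has infinite area, so we can make the bigon bounded by this arc, the kept arcs and $S$ have area $E(p,p')$.

By Proposition 3.1 and Lemma 3.4(1), (2), the arc has defect zero. In particular it joins an outgoing end to an incoming one.

*Step 3: long arcs.* Match the remaining outgoing ends with the remaining incoming ends. Join each matched pair by a *long arc*, which crosses $\Delta'$ three times and has four pieces, each embedded in the strip:

- The first piece rises to $\Delta'$.
- The second and third return to $\Delta'$ after changing $\gamma$ by more than $2\pi$, one positively and one negatively.
- The fourth descends to the other loose end.

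At $e_\infty$, omit the first or last piece. At the two unused ends of a twin, choose the rising or descending pieces to be disjoint in the strip, and to meet $\varphi=\pi$ in different intervals between lattice points.

The defect of a long arc has even index, by Lemma 3.4(3). Lengthening its second piece by $2\pi$ changes the index by 2 modulo 4, so we can make the index zero. Enlarging the disc cut off by the second piece changes the area by an arbitrary amount of one sign. The third piece gives the other sign. So we can make the defect zero.

*Step 4: surgery.* Reroute $L_1$ along all the arcs of Steps 2 and 3 in turn. By Lemma 3.4(4), each band leaves the defects of the remaining arcs zero. The kept arcs and the chosen arcs now form a union $\Lambda_1$ of components.

Every other component is a circle in the disc $O=P\setminus\{|\varphi|\le\varphi_0/2\}$, and so misses $L_0$. Lemma 6.1 replaces these circles by unobstructed ones in $O$.

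*Step 5: restrictedness and admissibility.* The preimage of $\Delta\cup\Delta'$ cuts the universal cover of $P^*$ into strips, glued in the pattern of a tree. A lift of a component of $\Lambda_1$ determines a walk in this tree, and each visit to a strip is an embedded arc.

The walk backtracks only at the arc of a twin. There it returns to the previous strip along a disjoint arc, and leaves by a different side from the one by which it first entered. Apart from these excursions the walk is reduced. Hence every lift is a properly embedded line. The Maslov condition holds as in Theorem 1.2, so $L_1$ is restricted.

A circle containing a long arc crosses $\Delta'$ essentially, so no power of it is homotopic into $L_0$. Any other circle of $\Lambda_1$ winds only around the corner at the origin, and the remaining circles lie in $O$. In $H_1(P^*)$, the class of $L_0$ is the difference of the loops about the two ends of $\Delta$. No nonzero multiple of it is a multiple of one corner loop or is carried by $O$. So the pair is admissible.

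*Step 6: bigons.* A path in $\Lambda_1$ containing a long arc crosses some lift of $\Delta'$ exactly once. It cannot be a side of a bigon, because $L_0$ misses $\Delta'$.

The arc of a twin is adjacent only to long arcs. In the plane, it and its image under $-1$ each bound one bigon with $S$. The bigon above $S$ runs from left to right, and the one below from right to left. These are the two arrows of the twin.

Finally, consider a chain of single arrows. Its lift to the plane passes alternately above and below $S$, always turning the same way about the origin. The curve $S$ passes above the origin. So a subpath between two generators, closed up along $S$, winds about the origin once for each lower arc it contains. The side of a bigon must therefore be a single upper arc. Each such arc does bound a bigon, directed from left to right. Thus the bigons are exactly the arrows of $\mathcal A$.

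*Step 7: realization.* We used finitely many Hamiltonians, and we may choose the $j$th to have norm less than $2^{-j}|c_0|\eta$. By Lemma 4.1, their composite is a $C^\infty$ limit of perturbations $\pi_1$ with $|\pi_1|<\eta$. For a close approximation, $\pi_0\cup\pi_1$ is regular and its curve is $C^1$-close to the one constructed.

Steps 5 and 6 apply to all such curves and to all smaller $\epsilon$. The Maslov indices in $M$ between generators have not changed. By Proposition 3.1 and Theorem 1.2, neither have the gradings. ∎

### 6.3. Proof of Theorem 1.1

Choose $\pi_0$ by Lemma 2.2, with $|\pi_0|<\eta/2$ and small enough for (I3). By Theorem 1.3, it suffices to find a pairing whose differential has the same graded homology as $\tilde d$ over $\mathbb F_2$. Here $E$ denotes its limit as $\epsilon\to0$, so that $E(x^+,y^+)=E(x^-,y^-)$.

Suppose $d\ne0$ in (2.1). Among its nonzero entries $x\to y$, choose one with least $E(x^-,y^-)$, and put the corresponding twin into the pairing. Cancel $x^-\to y^-$ and then $x^+\to y^+$ by Gaussian elimination. The remaining complex has the same homology and again has the form (2.1).

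A new entry $p\to p'$ comes from entries $p\to y^\pm$ and $x^\pm\to p'$. One of these is an entry of $d$: the first for the minus sign, and the second for the plus sign. By minimality,
$$E(p,p')=E(p,y^\pm)-E(x^\pm,y^\pm)+E(x^\pm,p')>0 .$$
So all nonzero entries are still arrows. Repeat until $d=0$.

Now $\tilde d^2=0$ forces $\delta_1=0$ or $\delta_2=0$. Hence no generator is both a source and a target, and every entry has the form of a single arrow. In each degree, choose a nonsingular minor of maximal size and a nonzero term in its determinant. Add the entries of these terms to the pairing. They share no generators, and they define a differential with the same rank as $\tilde d$ in each degree. ∎

*Proof of Corollary 1.4.* For small $\pi_0$ the trefoil has generators $r_+$ and $x^\pm$. With local coefficients its map $\delta_1$ is nonzero [DS1, §9], so $x^-\to r_+$ is an arrow. Apply Theorem 1.3 to the empty pairing and to $\{x^-\to r_+\}$. ∎

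## 7. Discussion

### 7.1. Relation to earlier work

Herald and Kirk showed that small perturbations make $L_1$ an immersion, and left unobstructedness open [HK]. Theorem 1.1(1) supplies it, in our sense of smallness.

Cazassus, Herald, Kirk and Kotelskiy [CHKK] and Smith [Sm] found decompositions and perturbations for which the bigon count has the wrong rank. Bounding cochains are proposed in [CHKK] to correct this. When the earring lies on the trivial tangle, Theorem 1.1 shows that a further perturbation can make the correction instead. Corollary 1.4 shows that a bound on $|\pi|$ alone does not make pillowcase homology an invariant.

The results of [W] use a fixed link and give explicit complexes, so they are not consequences of ours. For a general decomposition the link cannot be fixed.

**Proposition 7.1.** *Decompose $K=T(3,4)$ so that $T$ is a rational tangle with $K$ tied into one strand. Fix any perturbation link. For all sufficiently small parameters for which $\pi$ is regular and $H^\natural$ is defined, $H^\natural$ has rank 7. The rank of $I^\natural(K)$ is 5.*

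*Proof.* The last statement is the case $q=3$ of [W, Thm. 1.1]. The knot has three irreducible traceless characters, all nondegenerate, so there are seven generators.

Since $\pi_1(Y\setminus T)=\pi_1(S^3\setminus K)*\mathbb Z$, the four characters of $K$ lie in different components of $R(Y,T)$. For a fixed link this persists under small perturbations. So by degree, a bigon could only run from some $x^+$ to the corresponding $x^-$.

The short arc of $L_1$ between these points, closed up along $L_0$, encloses a corner. The bigon's side must therefore run around a whole component of $L_1$, and its area is bounded below as $\epsilon\to0$. But $E(x^+,x^-)\to0$, which contradicts Theorem 1.2. Thus the differential vanishes for small $\epsilon$. ∎

### 7.2. Open problems

*Fixed links.* Does every knot have some decomposition for which the conclusion of Theorem 1.1 holds with a fixed link and parameters tending to zero? The proof of Proposition 7.1 gives a necessary condition: characters of $K$ whose generators cancel must lie in the same component of the unperturbed variety $R(Y,T)$.

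*Chain level.* The pairing in §6.3 reproduces the graded homology of the S-complex. We do not know whether a pairing can always reproduce its S-chain homotopy type.
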